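\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Multiple weights for multilinear Fourier multipliers]
{A Characterization of the Multiple Weights for Multilinear Fourier Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the multiple weights for which all multilinear Fourier
multipliers satisfying a H\"ormander condition of order $s$ are bounded.
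The critical order of each weight is given by a Carleson condition.
We also find all the classes $A_{\vec P,\vec r}$ on which the estimate holds,
compute the critical order of power weights, and estimate commutators.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The theory of multilinear Fourier multipliers goes back to Coifman and Meyer
\cite{CM}. For $N\ge2$ and $m\in L^\infty(\R^{Nn})$, it concerns the operator
\[
T_m(\vec f)(x)=\int_{\R^{Nn}}e^{2\pi ix\cdot(\xi_1+\cdots+\xi_N)}m(\xi)
\widehat{f_1}(\xi_1)\cdots\widehat{f_N}(\xi_N)\,d\xi .
\]
Fix a smooth $\psi$ supported in $\{1/2\le|\xi|\le2\}$ with
$\sum_j\psi(2^{-j}\xi)=1$ for $\xi\ne0$. The H\"ormander condition of order
$s>Nn/2$ is
\[
\|m\|_{(s)}:=\sup_{j\in\Z}\|m(2^j\cdot)\psi\|_{H^s(\R^{Nn})}<\infty .
\]
Let $\vec P=(p_1,\dots,p_N)$ with $1<p_i<\infty$, and let $1/p=\sum_{i=1}^N1/p_i$.

In \cite{T}, Tomita showed that $T_m:L^{p_1}\times\cdots\times L^{p_N}\to L^p$
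has norm at most $C\|m\|_{(s)}$ when $p>1$. For $p\le1$ see \cite{GS}. The
critical order in the unweighted case is known from \cite{GHH,Lee}.

For a multiple weight $\vec w=(w_1,\dots,w_N)$, with $0<w_i<\infty$ a.e., put
$v_{\vec w}=\prod_iw_i^{p/p_i}$. We call $\vec w$ \emph{$s$-admissible} if
\begin{equation}\label{eq:main}
\|T_m(\vec f)\|_{L^p(v_{\vec w})}\le C\|m\|_{(s)}\prod_{i=1}^N\|f_i\|_{L^{p_i}(w_i)}
\end{equation}
for all $m$ with $\|m\|_{(s)}<\infty$ and all $f_i$ in the space $L_c^\infty$ of
bounded functions with compact support. The \emph{critical order} $s(\vec w)$
is the infimum of such $s>Nn/2$.

It is convenient to give the index $0$ to the target space. Set
\[
W_i=w_i^{1/p_i}\ \ (1\le i\le N),\qquad W_0=v_{\vec w}^{-1/p},\qquad
\frac1{p_0}=1-\frac1p,\qquad p_0'=p .
\]
Thus $\prod_{i=0}^NW_i=1$ and $\sum_{i=0}^N1/p_i=1$, where $1/p_0$ may be zero or
negative. We write $\av f_Q$ for the mean of $f$ over a cube $Q$, and
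$\av f_{\rho,Q}=\av{|f|^\rho}_Q^{1/\rho}$. The following classes are due to
Lerner, Ombrosi, P\'erez, Torres and Trujillo-Gonz\'alez \cite{LOPTG} for
$\vec r=(1,\dots,1)$. For general $\vec r$ we follow Li, Martell and Ombrosi
\cite{LMO}.

\begin{Definition}\label{def:Apr}
Let $\vec r=(r_0,\dots,r_N)\in[1,\infty)^{N+1}$ with
$1/\rho_i:=1/r_i-1/p_i>0$ for all $i$. Then $\vec w\in A_{\vec P,\vec r}$ means that
\[
\sup_Q\prod_{i=0}^N\av{W_i^{-1}}_{\rho_i,Q}<\infty .
\]
For $\vec r=(1,\dots,1)$ the class is denoted by $A_{\vec P}$.
\end{Definition}

In \cite{FT1}, Fujita and Tomita extended the linear theorem of Kurtz and
Wheeden \cite{KW} to products of classical Muckenhoupt classes. In \cite{BD},
Bui and Duong treated multiple weights under pointwise bounds on the
derivatives of $m$.

In \cite{LS}, Li and Sun proved \eqref{eq:main} for $Nn/2<s\le Nn$ and
$\vec w\in A_{\vec P,\vec r}$ with $\vec r=(1,Nn/s,\dots,Nn/s)$, together with a
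commutator estimate. Jiao \cite{J} allowed $r_0=1$ and any
$r_1,\dots,r_N\in[1,2)$ with $\sum_{i\ge1}n/r_i=s$; see also \cite{FT2}.
Sparse and quantitative forms of the Li--Sun theorem are given in \cite{L}.

All of these are sufficient conditions. We give a necessary and sufficient one.
Let $\D_j$ be the family of dyadic cubes of side $2^{-j}$ in $\R^n$. For
$Q\in\D_j$ and $z\in\Z^n$, let $Q\dotplus z=Q+2^{-j}z$. For
$t=(t_1,\dots,t_N)\in(\Z^n)^N$, consider the shifted $A_{\vec P}$ product
\[
[\vec w]_{Q,t}=a_0(Q)\prod_{i=1}^Na_i(Q\dotplus t_i),\qquad
a_i(Q):=\av{W_i^{-1}}_{p_i',Q}.
\]
For nonnegative sequences $c=(c_Q)$, indexed by all dyadic cubes, and
$\kappa=(\kappa_j(t))$, put
\[
\|c\|_{f_{u,q}}=\Big\|\Big(\sum_Qc_Q^q\chi_Q\Big)^{1/q}\Big\|_{L^u(\R^n)},\qquad
\|\kappa\|_{(s)}=\sup_j\Big(\sum_t(1+|t|)^{2s}\kappa_j(t)^2\Big)^{1/2},
\]
with a supremum over $Q$ if $q=\infty$. For $\vec c=(c^1,\dots,c^N)$ define the
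positive operator
\[
B_\kappa(\vec c)_Q=\sum_t\kappa_j(t)\,[\vec w]_{Q,t}\prod_{i=1}^Nc^i_{Q\dotplus t_i},
\qquad Q\in\D_j .
\]

\begin{Theorem}\label{thm:exact}
Let $s>Nn/2$. A multiple weight $\vec w$ is $s$-admissible if and only if there
is a constant $C$ such that, for all $\kappa$ and $\vec c$,
\begin{align}
\|B_\kappa(\vec c)\|_{f_{p,\infty}}
&\le C\|\kappa\|_{(s)}\prod_{i=1}^N\|c^i\|_{f_{p_i,\infty}},\label{eq:B0}\\
\|B_\kappa(\vec c)\|_{f_{p,1}}
&\le C\|\kappa\|_{(s)}\|c^k\|_{f_{p_k,1}}\prod_{i\ne k}\|c^i\|_{f_{p_i,\infty}},
\qquad 1\le k\le N.\label{eq:Bk}
\end{align}
\end{Theorem}

With an arbitrarily small loss in $s$, the sequences can be removed from this
criterion. Call a set \emph{elementary} if it is a nonempty finite union of
dyadic cubes. Given elementary sets $\Omega_0,\dots,\Omega_N$, let
$\mathcal W_{j,t}$ consist of those $Q\in\D_j$ for which
$Q\times(Q\dotplus t_1)\times\cdots\times(Q\dotplus t_N)$ is a maximal dyadic
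cube of $\Omega_0\times\cdots\times\Omega_N\subset\R^{(N+1)n}$.

\begin{Definition}
Let $s\ge0$. We write $\vec w\in A^s_{\vec P}$ if there is a constant $C$ with
the following property. For all elementary $\Omega_0,\dots,\Omega_N$ there is a
set $G\subset\Omega_0$ with $|G|\ge|\Omega_0|/2$ and
\begin{equation}\label{eq:carl}
\sum_{j\in\Z}\bigg(\sum_t(1+|t|)^{-2s}
\Big(\sum_{Q\in\mathcal W_{j,t}}[\vec w]_{Q,t}\,|Q\cap G|\Big)^2\bigg)^{1/2}
\le C\prod_{i=0}^N|\Omega_i|^{1/p_i}.
\end{equation}
\end{Definition}

This is a Carleson condition on sets, in the spirit of Chang and Fefferman
\cite{CF}. The subset $G$ serves to handle $p<1$, as in the restricted type
estimates of Muscalu, Tao and Thiele \cite{MTT}.

\begin{Theorem}\label{thm:carl}
Let $s>Nn/2$.
\begin{enumerate}
\item[(i)] If $\vec w$ is $s$-admissible, then $\vec w\in A^s_{\vec P}$. When
$p\ge1$, \eqref{eq:carl} holds with $G=\Omega_0$.
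\item[(ii)] If $\vec w\in A^{s_0}_{\vec P}$ for some $s_0<s$, then $\vec w$ is
$s$-admissible. The constant in \eqref{eq:main} depends on $\vec w$ only through
the constant in \eqref{eq:carl}.
\end{enumerate}
Hence $s(\vec w)=\max\big\{Nn/2,\ \inf\{s:\vec w\in A^s_{\vec P}\}\big\}$ for
every multiple weight.
\end{Theorem}

For the Muckenhoupt classes the answer is explicit, endpoint included. The
results of \cite{LS,J} are cases with $r_0=1$.

\begin{Theorem}\label{thm:class}
Let $s>Nn/2$ and let $\vec r$ be as in Definition~\ref{def:Apr}. All weights in
$A_{\vec P,\vec r}$ are $s$-admissible if and only if
\begin{equation}\label{eq:thr}
\frac sn\ \ge\ \sum_{i=0}^N\max\Big\{\frac1{r_i},\frac12\Big\}-1 .
\end{equation}
\end{Theorem}

For $N=2$, the same function of $\vec r$ governs the sparse bounds of Cao, Du
and Yabuta \cite{CDY} for bilinear pseudo-differential operators. For sparse
bounds for linear multipliers see \cite{BRS}.

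\begin{Corollary}\label{cor:power}
Let $w_i=|x|^{p_i\alpha_i}$ and $\alpha_0=-\alpha_1-\cdots-\alpha_N$. Suppose that
$\vec w\in A_{\vec P}$, that is, $\alpha_i<n/p_i'$ for $0\le i\le N$. Then
\[
s(\vec w)=\max\bigg\{\frac{Nn}2,\ \sum_{i=0}^N
\max\Big\{\alpha_i,\ 0,\ \frac n2-\frac n{p_i}\Big\}\bigg\}.
\]
\end{Corollary}

For example, $\vec P=(3,3)$ and $w_1=w_2=|x|^{3n/2}$ give $s(\vec w)=7n/6$,
whereas Jiao's theorem requires $s>5n/3$, and $s>4n/3$ when applied to an
adjoint of $T_m$. For $\alpha_i=0$ we recover the value from \cite{GHH,Lee}.

One might hope that a part of Theorem~\ref{thm:carl} is an equivalence, or that
$s(\vec w)$ is determined by the classes $A_{\vec P,\vec r}$ that contain
$\vec w$. Neither is true.

\begin{Theorem}\label{thm:ex}
Let $n=1$, $N=2$ and $\vec P=(3,3)$.
\begin{enumerate}
\item[(a)] Some $\frac32$-admissible weight lies in no $A^s_{\vec P}$ with $s<\frac32$.
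\item[(b)] Some weight in $A^{7/6}_{\vec P}$ is not $\frac76$-admissible.
\item[(c)] There are a weight $\vec w$ and a bi-Lipschitz map $\theta$ of $\R$
with $s(\vec w)\le\frac32<s(\vec w\circ\theta)$.
\end{enumerate}
\end{Theorem}

The classes $A_{\vec P,\vec r}$ are invariant under bi-Lipschitz maps. By (c), no
condition with this invariance can describe admissibility.

Finally, for $\vec b=(b_1,\dots,b_N)\in BMO^N$ consider the commutator
\[
T_{m;\vec b}(\vec f)=\sum_{k=1}^N\big(b_kT_m(\vec f)-T_m(f_1,\dots,b_kf_k,\dots,f_N)\big).
\]

\begin{Theorem}\label{thm:comm}
If $s>s(\vec w)$, then for all $f_i\in L_c^\infty$,
\[
\|T_{m;\vec b}(\vec f)\|_{L^p(v_{\vec w})}\le C\|m\|_{(s)}\max_k\|b_k\|_{BMO}
\prod_{i=1}^N\|f_i\|_{L^{p_i}(w_i)} .
\]
This applies whenever $s>Nn/2$, $\vec w\in A_{\vec P,\vec r}$ and \eqref{eq:thr} holds.
\end{Theorem}

Section 2 contains the proofs. The notation $X\lesssim Y$ stands for $X\le CY$,
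where $C$ may depend on the dimensions, the exponents, fixed auxiliary functions
and the constants in the hypotheses. If also $Y\lesssim X$, we write $X\asymp Y$.

\section{Proof of the Main Results}

Let $M$ be the Hardy--Littlewood maximal operator and
$M_\delta f=M(|f|^\delta)^{1/\delta}$. If $h=\sum_{Q\in\D_j}c_Q\chi_Q$, then
\begin{equation}\label{eq:shift}
c_{Q\dotplus z}\lesssim(1+|z|)^{n/\delta}\inf_QM_\delta h,\qquad Q\in\D_j .
\end{equation}
We quote three known results. In the first, (i) is the weighted Fefferman--Stein
inequality. Part (ii) is the usual consequence of Peetre's maximal inequality
and the identity $\dot F^0_{u,2}(\sigma)=H^u(\sigma)$.

\begin{Proposition}[\cite{AJ,Bu}]\label{prop:LP}
Let $\sigma\in A_\infty$ and $0<u<\infty$.
\begin{enumerate}
\item[(i)] If $1\le q\le\infty$ and $\delta>0$ is small, then
$\|(M_\delta g_j)\|_{L^u(\sigma;\ell^q)}\lesssim\|(g_j)\|_{L^u(\sigma;\ell^q)}$.
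\item[(ii)] Fix $A>1$. If finitely many $g_j\in L^2$ have Fourier supports in
$\{2^j/A\le|\xi|\le2^jA\}$, then
$\|\sum_jg_j\|_{L^u(\sigma)}\lesssim\|(g_j)\|_{L^u(\sigma;\ell^2)}$.
\end{enumerate}
The constants depend on $\sigma$ only through its $A_\infty$ constant.
\end{Proposition}

\begin{Proposition}[\cite{GK,GLLZ}]\label{prop:int}
Let $U$ be $N$-linear. Suppose that
$\|U(\chi_{E_1},\dots,\chi_{E_N})\|_{L^{u,\infty}}\le A\prod_i|E_i|^{1/u_i}$,
where $1/u=\sum_i1/u_i$, for $N+1$ points $(1/u_1,\dots,1/u_N)\in(0,1)^N$ whose
convex hull has $(1/p_1,\dots,1/p_N)$ in its interior. Then
$\|U(\vec h)\|_{L^p}\le CA\prod_i\|h_i\|_{L^{p_i}}$ for simple functions $h_i$,
with $C$ depending only on the exponents.
\end{Proposition}

In the next proposition and the two lemmas after it we allow $1<p_i\le\infty$,
with $p<\infty$. The data are then the functions $W_0,\dots,W_N$ with product $1$.

\begin{Proposition}[\cite{LMMOV,Ni}]\label{prop:ext}
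Let $\vec r$ satisfy the requirement of Definition~\ref{def:Apr} for two tuples
of exponents. Suppose that a family of tuples $(g,f_1,\dots,f_N)$ satisfies
$\|gW_0^{-1}\|_{L^p}\le C\prod_{i\ge1}\|f_iW_i\|_{L^{p_i}}$ for the first tuple
$\vec P$ and all weights in $A_{\vec P,\vec r}$, where $C$ is a nondecreasing
function of the $A_{\vec P,\vec r}$ constant. Then the same is true for the
second tuple.
\end{Proposition}

Let $\vec w\in A_{\vec P}$ and $\sigma_i=W_i^{-p_i'}$, so that
$\sigma_0=v_{\vec w}$. By Jensen's inequality,
$a_i(Q)\ge\exp\av{\log W_i^{-1}}_Q$. The product of the right sides over
$0\le i\le N$ is $1$, and that of the left sides is bounded. Hence
\begin{equation}\label{eq:Ainf}
a_i(Q)\lesssim\exp\av{\log W_i^{-1}}_Q\le\av{W_i^{-1}}_Q ,
\end{equation}
and every $\sigma_i$ is in $A_\infty$. By doubling, there is an $L$ such that
for $\lambda\ge1$ and $z\in\Z^n$,
\begin{equation}\label{eq:doub}
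a_i(\lambda Q)\lesssim\lambda^La_i(Q),\qquad a_i(Q\dotplus z)\lesssim(1+|z|)^La_i(Q).
\end{equation}
The same argument gives $W_i^{-\rho_i}\in A_\infty$ when
$\vec w\in A_{\vec P,\vec r}$.

Testing \eqref{eq:B0} or \eqref{eq:carl} on single cubes gives
$[\vec w]_{Q,t}\lesssim(1+|t|)^s$. Any cube is covered by $2^n$ adjacent dyadic
cubes of comparable size, so each of these conditions implies
$\vec w\in A_{\vec P}$.

The first lemma moves the weights from the norms into the coefficients. The
spaces $f_{u,q}$, the argument for (i), and the factorization used below come
from Frazier and Jawerth \cite{FJ}. We write $\phi_j=2^{jn}\phi(2^j\cdot)$.

\begin{Lemma}\label{lm:seq}
Let $\vec w\in A_{\vec P}$.
\begin{enumerate}
\item[(i)] For $0\le i\le N$ and $1\le q\le\infty$,
$\big\|\big(c_Q\chi_Q/a_i(Q)\big)_Q\big\|_{L^{p_i'}(\sigma_i;\ell^q)}
\asymp\|c\|_{f_{p_i',q}}$.
\item[(ii)] Let $1\le i\le N$, $\phi\in\mathscr S(\R^n)$, $f\in L_c^\infty$, and
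$c_Q=a_i(Q)^{-1}\sup_{3Q}|\phi_j*f|$ for $Q\in\D_j$. Then
$\|c\|_{f_{p_i,\infty}}\lesssim\|fW_i\|_{L^{p_i}}$. If $p_i<\infty$ and
$\widehat\phi\in C_c^\infty(\R^n\setminus\{0\})$, then
$\|c\|_{f_{p_i,2}}\lesssim\|fW_i\|_{L^{p_i}}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Since $\sigma_i\in A_\infty$, each $Q$ contains a set $G_Q$ with
$|G_Q|\ge|Q|/2$ on which $W_i^{-1}\asymp a_i(Q)$. We have
$\chi_Q\lesssim M_\delta\chi_{G_Q}$. So by Proposition~\ref{prop:LP}(i) we may
replace $\chi_Q$ by $\chi_{G_Q}$ on both sides, and then the two integrands are
comparable.

(ii) By the H\"older and reverse H\"older inequalities there is $u<p_i$ with
$\av f_{1,Q'}\lesssim a_i(Q')\av{fW_i}_{u,Q'}$ for all cubes $Q'$. Take
$Q'=2^lQ$, $l\ge2$. The decay of $\phi$ and \eqref{eq:doub} give
$c_Q\lesssim\inf_QM_u(fW_i)$, which proves the first claim.

For the second, by duality and the Fefferman--Stein inequality it suffices to
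bound $\sum_Q|Q|c_Qe_Q$ for finitely supported $e$ with
$\|e\|_{f_{p_i',2}}\le1$. For suitable $x_Q\in\overline{3Q}$ and unimodular
$\zeta_Q$, this sum equals $\int f\sum_jg_j$, where
\[
g_j=\sum_{Q\in\D_j}\zeta_Q|Q|\frac{e_Q}{a_i(Q)}\phi_j(x_Q-\cdot).
\]
By \eqref{eq:shift}, $|g_j|\lesssim M_\delta(\sum_{Q\in\D_j}e_Q\chi_Q/a_i(Q))$.
Proposition~\ref{prop:LP} and (i) give
$\|\sum_jg_j\|_{L^{p_i'}(\sigma_i)}\lesssim1$. Now apply H\"older's inequality.
\end{proof}

Put $\xi_0=-\xi_1-\cdots-\xi_N$. On the support of $\psi$, at least two of
$|\xi_0|,\dots,|\xi_N|$ are $\ge\frac12N^{-3/2}$. A smooth partition of unity
therefore gives $\psi=\sum_S\psi^S$, where $S$ runs over the two-element
subsets of $\{0,\dots,N\}$ and $|\xi_i|\asymp1$ on the support of $\psi^S$ for
$i\in S$. Let $T_j^S$ have symbol $m\,\psi^S(2^{-j}\cdot)$, and let
$T^S=\sum_{|j|\le J}T_j^S$.

As $J\to\infty$, $\sum_ST^S(\vec f)\to T_m(\vec f)$ in $L^2$ for Schwartz
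functions. By Tomita's theorem this extends to all $f_i\in L^{2N}$. By Fatou's
lemma, \eqref{eq:main} follows once it is known for each $T^S$, uniformly in $J$.

\begin{Lemma}\label{lm:dom}
Let $\vec w\in A_{\vec P}$ and $f_i\in L_c^\infty$. Put $q_i=2$ for $i\in S$,
$q_i=\infty$ for $i\notin S$, and $q=q_0'$. There are $\kappa$ and $\vec c$ with
\[
\|\kappa\|_{(s)}\lesssim\|m\|_{(s)},\quad
\|c^i\|_{f_{p_i,q_i}}\lesssim\|f_iW_i\|_{L^{p_i}},\quad
\|T^S(\vec f)W_0^{-1}\|_{L^p}\lesssim\|B_\kappa(\vec c)\|_{f_{p,q}} .
\]
\end{Lemma}

\begin{proof}
Write $m(2^j\xi)\psi^S(\xi)=\int K_j(y)e^{2\pi iy\cdot\xi}dy$ and put
$\kappa_j(t)=\int_{t+[0,1)^{Nn}}|K_j|$. The Cauchy--Schwarz inequality gives the
bound for $\kappa$. Choose $\widehat{\phi^i}\in C_c^\infty(\R^n)$ with
$\widehat{\phi^i}(\xi_i)=1$ on the support of $\psi^S$, and vanishing near $0$
if $i\in S$. Let $c^i$ be the sequence that Lemma~\ref{lm:seq}(ii) associates
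with $\phi^i$ and $f_i$. For $x\in Q\in\D_j$,
\[
|T_j^S(\vec f)(x)|=\Big|\int K_j(y)\prod_{i=1}^N(\phi^i_j*f_i)(x+2^{-j}y_i)\,dy\Big|
\le\frac{B_\kappa(\vec c)_Q}{a_0(Q)} .
\]
If $0\notin S$, then $q=1$; sum in $j$ and use Lemma~\ref{lm:seq}(i). If
$0\in S$, then $q=2$ and $T^S_j(\vec f)$ has frequencies of size $2^j$; use
Proposition~\ref{prop:LP}(ii) and then Lemma~\ref{lm:seq}(i).
\end{proof}

For the opposite direction, fix an even $\varphi\in\mathscr S(\R^n)$ such that
$\varphi\ge0$, $\varphi\ge1$ on $[-1,1]^n$, and $\widehat\varphi$ is supported in
$\{|\xi|<N^{-1/2}\}$. Let $\Phi(y)=\prod_{i=1}^N\varphi(y_i)$.

\begin{Lemma}\label{lm:mult}
Let $s>Nn/2$, $\|\kappa\|_{(s)}\le1$ and
$\mu_j(\xi)=\widehat\Phi(\xi)\sum_t\kappa_j(t)(e^{2\pi it\cdot\xi}-1)$. Every
finite sum $m_\varepsilon=\sum_j\varepsilon_j\mu_j(2^{-j}\cdot)$ with
$\varepsilon_j=\pm1$ satisfies $\|m_\varepsilon\|_{(s)}\lesssim1$.
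\end{Lemma}

\begin{proof}
Since $s>Nn/2$, we have $\bar\kappa_j:=\sum_t\kappa_j(t)\lesssim1$. The function
$K=\sum_t\kappa_j(t)\Phi(\cdot-t)-\bar\kappa_j\Phi$ has integral $0$, and
$\|(1+|y|)^sK\|_{L^2}\lesssim1$. Fix $0<\eta<\min\{1,s-Nn/2\}$. For
$0<\lambda\le1$,
\[
\mu_j(\lambda\xi)=\int_{\lambda|y|\le1}K(y)(e^{2\pi i\lambda y\cdot\xi}-1)\,dy
-\int_{\lambda|y|>1}K(y)\,dy+\int_{\lambda|y|>1}K(y)e^{2\pi i\lambda y\cdot\xi}dy .
\]
On $|\xi|\le2$, the first two terms and each of their derivatives are
$\lesssim\lambda^\eta\int|K||y|^\eta\lesssim\lambda^\eta$. The third term has
$H^s$ norm $\lesssim\lambda^{s-Nn/2}$. Thus
$\|\mu_j(\lambda\cdot)\psi\|_{H^s}\lesssim\lambda^\eta$. For $\lambda\ge2$ we have
$\mu_j(\lambda\cdot)\psi=0$. Sum over dyadic $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\emph{Sufficiency.} Given $c\in f_{u,2}$, put
\[
\overline c_Q=\Big(\sum_{Q'\supseteq Q}c_{Q'}^2\Big)^{1/2},\qquad
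\underline c_Q=c_Q^2/\overline c_Q\quad(\text{with }0/0=0).
\]
If $\widehat Q$ is the parent of $Q$, then
$\underline c_Q\le2(\overline c_Q-\overline c_{\widehat Q})$. Hence
\[
c=(\underline c\,\overline c)^{1/2},\qquad
\|\underline c\|_{f_{u,1}}\le2\|c\|_{f_{u,2}},\qquad
\|\overline c\|_{f_{u,\infty}}\le\|c\|_{f_{u,2}} .
\]
We display only the arguments of $B_\kappa$ with index in $S$. By the
Cauchy--Schwarz inequality we have, entry by entry,
\begin{align*}
B_\kappa(c^k,c^l)&\le B_\kappa(\underline c^k,\overline c^l)^{1/2}
B_\kappa(\overline c^k,\underline c^l)^{1/2}&&\text{if }S=\{k,l\}\not\ni0,\\
B_\kappa(c^k)&\le B_\kappa(\underline c^k)^{1/2}B_\kappa(\overline c^k)^{1/2}
&&\text{if }S=\{0,k\}.
\end{align*}
In both cases H\"older's inequality, \eqref{eq:B0} and \eqref{eq:Bk} give
$\|B_\kappa(\vec c)\|_{f_{p,q}}\lesssim\|\kappa\|_{(s)}\prod_i\|c^i\|_{f_{p_i,q_i}}$.
Lemma~\ref{lm:dom} now yields \eqref{eq:main}.

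\emph{Necessity.} Let $Q$ be any cube, with side $\lambda$, and let
$m=\widehat\Phi(\lambda\cdot)$. Then $\|m\|_{(s)}\lesssim1$, and
$T_m(\vec f)\ge\prod_i\av{f_i}_Q$ on $Q$ when all $f_i\ge0$. Taking the supremum
over the $f_i$ in \eqref{eq:main} shows that $\vec w\in A_{\vec P}$.

We treat \eqref{eq:B0} as the case $k=0$, $q=\infty$, and \eqref{eq:Bk} as the
case $k\ge1$, $q=1$. We may assume that the $c^i$ are finitely supported, so
that $j$ runs over a finite set, and that all norms on the right side equal $1$.
Put
\[
h_{i,j}=\sum_{Q\in\D_j}c^i_Q\chi_Q,\qquad
f_{i,j}=\begin{cases}W_i^{-1}\sup_lh_{i,l},&i\ne k,\\ W_k^{-1}h_{k,j},&i=k,\end{cases}
\]
\[
P_j(x)=\sum_t\kappa_j(t)\prod_{i=1}^N(\varphi_j*f_{i,j})(x+2^{-j}t_i),\qquad
E_j=\prod_{i=1}^N\varphi_j*f_{i,j}.
\]
On $Q\in\D_j$ we have, by \eqref{eq:Ainf},
\[
P_j\ge\sum_t\kappa_j(t)\prod_{i=1}^N\av{f_{i,j}}_{Q\dotplus t_i}
\gtrsim B_\kappa(\vec c)_Q/a_0(Q).
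\]
By Lemma~\ref{lm:seq}(i) it suffices to prove
$\|(P_j)\|_{L^p(v_{\vec w};\ell^q)}\lesssim1$. By monotone convergence we may
replace $W_i^{-1}$ in $f_{i,j}$ by $\min\{W_i^{-1},\Lambda\}$ and prove a bound
independent of $\Lambda$. Then $f_{i,j}\in L_c^\infty$.

On $Q\in\D_j$ we have $\varphi_j*f_{i,j}\lesssim a_i(Q)e^i_Q$ for the following
sequences. For $i\ne k$, $e^i$ is given by Lemma~\ref{lm:seq}(ii), and
$\|e^i\|_{f_{p_i,\infty}}\lesssim1$. For $i=k$, \eqref{eq:shift} and
\eqref{eq:doub} allow $e^k_Q=\inf_QM_\delta h_{k,j}$, and
$\|e^k\|_{f_{p_k,1}}\lesssim1$ by Proposition~\ref{prop:LP}(i). So
$E_j\lesssim a_0(Q)^{-1}\prod_ie^i_Q$ on $Q$. Lemma~\ref{lm:seq}(i) and H\"older's
inequality give $\|(E_j)\|_{L^p(v_{\vec w};\ell^q)}\lesssim1$.

It remains to treat
$D_j:=P_j-\bar\kappa_jE_j=T_{\mu_j(2^{-j}\cdot)}(f_{1,j},\dots,f_{N,j})$.
Take independent random signs $\varepsilon_j$. Let $f_i=f_{i,j}$ for $i\ne k$,
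which does not depend on $j$, and let $f_k=\sum_j\varepsilon_jf_{k,j}$ if
$k\ge1$. Then $\|f_iW_i\|_{L^{p_i}}\le1$. By Lemma~\ref{lm:mult} and
\eqref{eq:main}, $Y=T_{m_\varepsilon}(\vec f)$ satisfies
$\|Y\|_{L^p(v_{\vec w})}\lesssim1$ for every choice of signs.

If $k=0$, then $Y=\sum_j\varepsilon_jD_j$, and Khintchine's inequality gives
$\sup_j|D_j|^p\lesssim\mathbb E|Y|^p$. If $k\ge1$, then $Y(x)$ is a polynomial
of degree two in the signs, with mean $\sum_jD_j(x)$. On such polynomials all
$L^u$ quasi-norms, $0<u<\infty$, are equivalent \cite{Bo}. So
$|\sum_jD_j|^p\lesssim\mathbb E|Y|^p$. Integrate against $v_{\vec w}$. Since
$P_j\ge0$, the required bound follows in both cases.
\end{proof}

We turn to the Carleson condition. For an elementary set $\Omega$, let
$e(\Omega)_Q$ be $1$ if $Q\subset\Omega$ and $0$ otherwise. For a family $\A$ of
cubes, let $1_\A$ be its indicator sequence.

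A finite disjoint family of dyadic cubes splits into $2^n$ \emph{classes},
according to the position of each cube in its parent. Every cube of a class is
a maximal dyadic cube of the union of that class. Otherwise its parent would be
tiled by cubes of the class, and the siblings of a smallest tile would belong to
the class too.

\begin{Lemma}\label{lm:weak}
Let $\vec w\in A^{s_0}_{\vec P}$ and $\|\kappa\|_{(s_0)}\le1$, with $\kappa$
supported on finitely many $t$. Let $c^i\le e(\Omega_i)$ be finitely supported,
and put $\Pi=\prod_{i=1}^N|\Omega_i|^{1/p_i}$. Then
\begin{equation}\label{eq:w0}
\big\|\sup_QB_\kappa(\vec c)_Q\chi_Q\big\|_{L^{p,\infty}}\lesssim\Pi .
\end{equation}
Suppose also that, for some $k\ge1$,
\begin{equation}\label{eq:pack}
\sum_{Q\subseteq Q'}c^k_Q|Q|\le|Q'|\quad\text{for all dyadic }Q'.
\end{equation}
Then $F=\sum_QB_\kappa(\vec c)_Q\chi_Q$ satisfies $\|F\|_{L^{p,\infty}}\lesssim\Pi$.
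\end{Lemma}

\begin{proof}
Write $B_Q=B_\kappa(\vec c)_Q$. This sequence is finitely supported.

\emph{Step 1.} Let $\A$ be one class of the maximal cubes with $B_Q>\lambda$,
and let $\Omega_0$ be its union. If $Q\in\A\cap\D_j$ and $t$ contributes to
$B_Q$, then $Q\in\mathcal W_{j,t}$. The Cauchy--Schwarz inequality in $t$ and
\eqref{eq:carl} give
\[
\lambda|\Omega_0|/2\le\sum_{Q\in\A}B_Q|Q\cap G|\lesssim|\Omega_0|^{1-1/p}\,\Pi .
\]
This proves \eqref{eq:w0}.

\emph{Step 2.} Suppose that $c^k=1_\A$ for a disjoint family $\A$ with union
$\Omega_k$. We may assume that $\A$ is a single class and that $F\ne0$. As $F$ is
simple, some $\lambda_1>0$ satisfies
$\lambda_1|\{F\ge\lambda_1\}|^{1/p}=\|F\|_{L^{p,\infty}}$. Put
$\lambda=(3/4)^{1/p}\lambda_1$ and $\Omega_0=\{F>\lambda\}$. Then
$|\{F\ge\lambda_1\}|\ge\frac34|\Omega_0|$, so
$|G\cap\{F\ge\lambda_1\}|\ge|\Omega_0|/4$.

We have $\sum_{Q\not\subset\Omega_0}B_Q\chi_Q(x)\le\lambda$ for all $x$, because
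the smallest cube contributing to this sum contains a point outside $\Omega_0$.
If $Q\in\D_j$, $Q\subset\Omega_0$ and $t$ contributes to $B_Q$, then
$Q\dotplus t_k$ is maximal in $\Omega_k$, so $Q\in\mathcal W_{j,t}$. Therefore
\[
(\lambda_1-\lambda)\frac{|\Omega_0|}4\le\int_G(F-\lambda)
\le\sum_{Q\subset\Omega_0}B_Q|Q\cap G|\lesssim|\Omega_0|^{1-1/p}\,\Pi ,
\]
and $\|F\|_{L^{p,\infty}}\lesssim\Pi$.

\emph{Step 3.} Now assume only \eqref{eq:pack}. Select each cube $Q$
independently with probability $c^k_Q/2$. Let $Z$ be defined like $F$, with
$c^k$ replaced by the indicator of the selected family. For $g\ge1$, let $\A_g$
consist of the selected cubes that lie in exactly $g$ selected cubes. Each
$\A_g$ is disjoint. Iterating \eqref{eq:pack} gives
\[
\mathbb E\Big|\bigcup\A_g\Big|\le2^{-g}\sum_{Q_1\supsetneq\cdots\supsetneq Q_g}
c^k_{Q_1}\cdots c^k_{Q_g}|Q_g|\le2^{-g}|\Omega_k| .
\]
Hence the event $\mathcal G$ that $\sum_g(4/3)^g|\bigcup\A_g|\le8|\Omega_k|$ has
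probability at least $3/4$. On $\mathcal G$, apply Step 2 to each $\A_g$. The
bounds decay geometrically in $g$, so they can be summed in $L^{p,\infty}$.
Thus $\|Z\|_{L^{p,\infty}}\lesssim\Pi$ on $\mathcal G$.

Let $\beta$ be the supremum in \eqref{eq:w0}, with $c^k$ replaced by the
indicator of its support. For fixed $x$, $Z(x)$ is a sum of independent random
variables with values in $[0,\beta(x)]$. Its mean is $F(x)/2$, so its variance is
at most $\beta(x)F(x)/2$. Let $V=\{F>\lambda,\ \beta\le\lambda/32\}$. For
$x\in V$, Chebyshev's inequality gives $\mathbb P(Z(x)>\lambda/4)\ge3/4$. By
Fubini's theorem,
\[
|V|/2\le\mathbb E\big(\chi_{\mathcal G}\,|\{Z>\lambda/4\}|\big)\lesssim(\Pi/\lambda)^p .
\]
Finally, $|\{\beta>\lambda/32\}|\lesssim(\Pi/\lambda)^p$ by \eqref{eq:w0}.
\end{proof}

For $R=1,2,4,\dots$, let $\kappa^R$ be the restriction of $\kappa$ to
$R/2<1+|t|\le R$.

\begin{proof}[Proof of Theorem~\ref{thm:carl}]
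(i) Let $\Pi=\prod_{i=1}^N|\Omega_i|^{1/p_i}$ and
\[
F_\kappa=\sum_{j,t}\kappa_j(t)\sum_{Q\in\mathcal W_{j,t}}[\vec w]_{Q,t}\chi_Q .
\]
This is a finite sum. The left side of \eqref{eq:carl} is the supremum of
$\int_GF_\kappa$ over $\|\kappa\|_{(s)}\le1$.

Let $\A_k$ be the family of maximal dyadic cubes of $\Omega_k$. A maximal cube
of $\prod_i\Omega_i$ has its $k$-th factor in $\A_k$ for some $0\le k\le N$. For
the terms with $k=0$, use \eqref{eq:B0} with $c^i=e(\Omega_i)$. For $k\ge1$, use
\eqref{eq:Bk} with $c^k=1_{\A_k}$ and $c^i=e(\Omega_i)$ for $i\ne k$. We obtain
$\|F_\kappa\|_{L^p}\lesssim\Pi$. If $p\ge1$, H\"older's inequality gives
\eqref{eq:carl} with $G=\Omega_0$.

If $p<1$, we use a minimax argument, as in Maurey--Nikishin factorization. Let
$\Gamma$ be the convex, weakly compact set of functions $0\le g\le1$ in
$L^2(\Omega_0)$ with $\int g\ge\frac34|\Omega_0|$. By Chebyshev's inequality,
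for each $\kappa$ some $g\in\Gamma$ satisfies
$\int gF_\kappa\lesssim|\Omega_0|^{1-1/p}\Pi$. The integral is bilinear in
$(g,\kappa)$, and the relevant entries of $\kappa$ range over a compact convex
set. By the minimax theorem, one $g$ works for all $\kappa$. The set
$G=\{g\ge1/2\}$ has $|G|\ge|\Omega_0|/2$ and satisfies \eqref{eq:carl}.

(ii) We have $\|\kappa^R\|_{(s_0)}\lesssim R^{s_0-s}\|\kappa\|_{(s)}$. By
Theorem~\ref{thm:exact}, it therefore suffices to prove the following for every
$\epsilon>0$. If $\kappa$ is supported in $|t|\le R$ and
$\|\kappa\|_{(s_0)}\le1$, then \eqref{eq:B0} and \eqref{eq:Bk} hold with
$C\|\kappa\|_{(s)}$ replaced by $C_\epsilon R^\epsilon$.

Fix $0\le k\le N$, a finite family $\mathcal F$ of dyadic cubes, and disjoint
measurable sets $V_j$, $j\in\Z$. Given functions $h_i$, define sequences
supported in $\mathcal F$ by
\[
c^i_Q=\av{h_i}_Q\ \ (i\ne k),\qquad c^k_Q=\av{h_k\chi_{V_j}}_Q\ \ (\text{if }k\ge1),
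\qquad Q\in\mathcal F\cap\D_j .
\]
Define the $N$-linear operator
\[
U(\vec h)=\sum_j\sum_{Q\in\D_j}B_\kappa(\vec c)_Q\chi_{Q\cap V_j}\ \ (k=0),\qquad
U(\vec h)=\sum_QB_\kappa(\vec c)_Q\chi_Q\ \ (k\ge1).
\]
The bounds below are uniform in $\mathcal F$ and the $V_j$.

First let $h_i=\chi_{E_i}$. Write $c^i=\sum_{\nu\ge0}2^{-\nu}c^{i,\nu}$, where
$c^{i,\nu}$ is supported on the cubes of $\mathcal F$ with
$2^{-\nu-1}<\av{h_i}_Q\le2^{-\nu}$. The union $\Omega_{i,\nu}$ of these cubes has
measure at most $2^{\nu+1}|E_i|$, and $c^{i,\nu}\le e(\Omega_{i,\nu})$. If
$k\ge1$, then $c^{k,\nu}$ satisfies \eqref{eq:pack}. Indeed, it is enough to take
$Q'$ in its support, and then the sum is at most $2^\nu|E_k\cap Q'|\le|Q'|$
because the $V_j$ are disjoint. Apply Lemma~\ref{lm:weak} and sum the geometric
factors $\prod_i2^{-\nu_i/p_i'}$. This gives
\begin{equation}\label{eq:rwt}
\|U(\chi_{E_1},\dots,\chi_{E_N})\|_{L^{p,\infty}}\lesssim\prod_{i=1}^N|E_i|^{1/p_i}.
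\end{equation}

Next we need a crude bound. Let $|t|\le R$. Then $\kappa_j(t)\le1$,
$[\vec w]_{Q,t}\lesssim R^{NL}$ by \eqref{eq:doub}, and
$|c^i_{Q\dotplus t_i}|\lesssim R^n\inf_QMh_i$. For $k\ge1$ and $g\ge0$ we also have
$\sum_Q|c^k_{Q\dotplus t_k}|\int_Qg\lesssim R^n\int|h_k|Mg$. By duality and
H\"older's inequality there is an $L'$ such that
\begin{equation}\label{eq:crude}
\|U(\vec h)\|_{L^u}\lesssim R^{L'}\prod_i\|h_i\|_{L^{u_i}},\qquad
1<u_i<\infty,\quad \frac1u=\sum_i\frac1{u_i}.
\end{equation}

Fix a simplex in $(0,1)^N$ with $(1/p_i)$ in its interior, and shrink it towards
that point by a factor $\vartheta\in(0,1)$. Geometric means of \eqref{eq:rwt} and
\eqref{eq:crude} give restricted weak type bounds $\lesssim R^{L'\vartheta}$ at
the new vertices. For small $\vartheta$, Proposition~\ref{prop:int} gives
$\|U(\vec h)\|_{L^p}\le C_\epsilon R^\epsilon\prod_i\|h_i\|_{L^{p_i}}$.

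Finally, let $\tilde c^i$ be any nonnegative sequences supported in
$\mathcal F$. For $i\ne k$ take $h_i=\sup_Q\tilde c^i_Q\chi_Q$, so that
$c^i\ge\tilde c^i$. If $k=0$, choose the $V_j$ so that
$U(\vec h)=\sup_QB_\kappa(\vec c)_Q\chi_Q$. This gives \eqref{eq:B0}. If $k\ge1$,
take $h_k=\sum_Q\tilde c^k_Q\chi_Q$. On each cube $Q'$ of the finest generation
occurring in $\mathcal F$, choose the $V_j$ so that
$\av{h_k\chi_{V_j}}_{Q'}=\tilde c^k_Q$ whenever $Q'\subseteq Q\in\D_j$. This is
possible because $h_k$ is constant on $Q'$ and equals the sum of these numbers.
Then $c^k=\tilde c^k$, and \eqref{eq:Bk} follows.
\end{proof}

To apply the criteria we need an estimate at one scale. For finitely supported
$d^0,\dots,d^N\ge0$ on $\Z^n$, put
\begin{equation}\label{eq:energy}
\E(\vec d)=\sum_t\Big(\sum_zd^0(z)\prod_{i=1}^Nd^i(z+t_i)\Big)^2
=\sum_{x\in\Z^n}\prod_{i=0}^N\Big(\sum_zd^i(z)d^i(z+x)\Big).
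\end{equation}
For indicator functions this is a higher additive energy in the sense of
\cite{SS}. By the first formula, $\E^{1/2}$ is subadditive in each argument. By
Young's inequality, the $i$-th factor in the second formula has $\ell^{\tau_i}$
norm at most $\|d^i\|_{\ell^{u_i}}^2$, where $1/\tau_i=2/u_i-1$. So H\"older's
inequality gives
\begin{equation}\label{eq:young}
\E(\vec d)^{1/2}\le\prod_{i=0}^N\|d^i\|_{\ell^{u_i}}
\qquad\text{if }1\le u_i\le2\text{ and }\sum_{i=0}^N\frac1{u_i}\ge1+\frac N2 .
\end{equation}
Given sequences $c^0,\dots,c^N$, an integer $j$ and a dyadic cube $I$ of side
$2^{-j}R$, identify $\D_j$ with $\Z^n$. Let $d^i(Q)=a_i(Q)c^i_Q$ for
$Q\subset3I$, and $d^i(Q)=0$ otherwise. The Cauchy--Schwarz inequality in $t$ gives
\begin{equation}\label{eq:block}
\sum_{Q\in\D_j}|Q|\,c^0_QB_{\kappa^R}(\vec c)_Q
\lesssim\|\kappa\|_{(s)}R^{-s}2^{-jn}\sum_I\E(\vec d)^{1/2}.
\end{equation}
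Below, $\ell^u(3I)$ refers to a sum over the cubes $Q\in\D_j$ contained in $3I$.

Lower bounds for $s$ come from the next lemma.

\begin{Lemma}\label{lm:low}
Suppose that for each $0\le i\le N$ we have $W_i(x)\lesssim|x-z_i|^{\gamma_i}$
near some point $z_i$, where $\gamma_i\ge0$. If $\vec w\in A^s_{\vec P}$, then
$s\ge\sum_{i=0}^N\max\{\gamma_i,\,n/2-n/p_i\}$.
\end{Lemma}

\begin{proof}
Let $j$ be large. We take $\Omega_i$ to be a union of $Y_i$ cubes of $\D_j$. If
$\gamma_i\ge n/2-n/p_i$, take the single cube containing $z_i$. Otherwise take
$Y_i\asymp2^{jn}$ cubes near $z_i$ with distinct parents. Let $\beta_i$ be the
minimum of $a_i$ over these cubes. In both cases
\[
\beta_iY_i^{1/2-1/p_i}\gtrsim2^{j\max\{\gamma_i,\,n/2-n/p_i\}} .
\]
Every product of chosen cubes is maximal in $\prod_i\Omega_i$ and has
$|t|\lesssim2^j$. In \eqref{eq:carl}, bound the square of the inner sum from
below by the sum of the squares, and use
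$\sum_{Q\in\D_j}|Q\cap G|^2\ge|G|^2/Y_0$. We get
$2^{-js}2^{-jn}\prod_i\beta_iY_i^{1/2}\lesssim2^{-jn}\prod_iY_i^{1/p_i}$.
Let $j\to\infty$.
\end{proof}

All our counterexamples have the form
\begin{equation}\label{eq:cyc}
W_i=\frac{\omega_i}{\omega_{i+1}},\qquad
\omega_i=\min\{1,\dist(\cdot,C_i)\}^{\gamma_i},\qquad\omega_{N+1}=\omega_0,
\end{equation}
with $\gamma_i\ge0$ and compact null sets
$C_i\subset[10i,10i+1]\times\{0\}^{n-1}$. If $\omega_i^{-\rho_i}\in A_1$ for all
$i$, then $\vec w\in A_{\vec P,\vec r}$. Indeed, on a cube of side at least $1$,
every factor in Definition~\ref{def:Apr} is bounded. On a smaller cube at most
one $\omega_l$ differs from $1$, and the product is at most
$\av{\omega_l^{-1}}_{\rho_l,Q}\sup_Q\omega_l\lesssim1$.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Assume \eqref{eq:thr} and let $\vec w\in A_{\vec P,\vec r}$. The class grows when
an $r_i$ decreases. So $\vec w\in A_{\vec P,\vec u}$ with $u_i=\min\{r_i,2\}$,
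and $s_1:=n(\sum_i1/u_i-1)\le s$. If $s_1=s$, then some $u_i<2$, because
$s>Nn/2$. The reverse H\"older inequality lets us increase this $u_i$ slightly.
After that we decrease the $u_i$ as needed, and arrive at
\[
\vec w\in A_{\vec P,\vec u},\qquad1\le u_i<2,\qquad Nn/2\le s_1<s .
\]

Fix $S$. By Proposition~\ref{prop:ext}, it suffices to bound $T^S$ for the
exponents $p_i=q_i$ of Lemma~\ref{lm:dom} and all weights in the corresponding
class $A_{\vec P,\vec u}$. The norms $f_{q_i,q_i}$ are $\ell^{q_i}$ norms with
masses $|Q|$. By Lemma~\ref{lm:dom} and duality, we must prove
\begin{equation}\label{eq:form}
\sum_Q|Q|c^0_QB_\kappa(\vec c)_Q\lesssim\|\kappa\|_{(s)}
\prod_{i=0}^N\|c^i\|_{f_{q_i,q_i}} .
\end{equation}
Put $1/\rho_i=1/u_i-1/q_i$. Since $\rho_i\ge q_i'$, we have
$a_i(Q)\le\av{W_i^{-1}}_{\rho_i,Q}$. By H\"older's inequality,
\[
\|d^i\|_{\ell^{u_i}}\le(3R)^{n/\rho_i}\av{W_i^{-1}}_{\rho_i,3I}\,
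\|c^i\|_{\ell^{q_i}(3I)} .
\]
As $\sum_in/\rho_i=s_1$, \eqref{eq:young} gives
$\E(\vec d)^{1/2}\lesssim R^{s_1}\prod_i\|c^i\|_{\ell^{q_i}(3I)}$. Insert this in
\eqref{eq:block}, apply H\"older's inequality to the sum over $(j,I)$, and sum
$R^{s_1-s}$ over $R$. This proves \eqref{eq:form}. The argument works for every
order greater than $s_1$, so in fact
\begin{equation}\label{eq:open}
s(\vec w)\le s_1<s .
\end{equation}

Now suppose that \eqref{eq:thr} fails. With $\rho_i$ as in
Definition~\ref{def:Apr}, this means that $s<\sum_i\max\{n/\rho_i,n/2-n/p_i\}$.
Choose $0<\gamma_i<n/\rho_i$ with $s<\sum_i\max\{\gamma_i,n/2-n/p_i\}$. Use
\eqref{eq:cyc} with each $C_i$ a single point. Then $\omega_i^{-\rho_i}\in A_1$,
so $\vec w\in A_{\vec P,\vec r}$. By Lemma~\ref{lm:low} and
Theorem~\ref{thm:carl}(i), $\vec w$ is not $s$-admissible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
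Here $W_i=|x|^{\alpha_i}$ for $0\le i\le N$. The lower bound follows from
Lemma~\ref{lm:low} with $\gamma_i=\max\{\alpha_i,0\}$, taking $z_i=0$ if
$\alpha_i\ge0$ and $z_i\ne0$ otherwise.

For the upper bound, choose $n/\rho_i$ slightly larger than
$\max\{\alpha_i,0,n/2-n/p_i\}$, and put $1/r_i=1/\rho_i+1/p_i\in(1/2,1)$. Then
$\av{W_i^{-1}}_{\rho_i,Q}\asymp(\sup_Q|x|)^{-\alpha_i}$, so
$\vec w\in A_{\vec P,\vec r}$. Theorem~\ref{thm:class} gives
$s(\vec w)\le\max\{Nn/2,\sum_in/\rho_i\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Here $p_0=p_1=p_2=3$. We use \eqref{eq:cyc} with $\omega_i^{-3/2}\in A_1$, and
begin with a reduction common to all three parts.

Let $\vec w^{(l)}$ be the weight obtained by replacing every $\omega_i$,
$i\ne l$, with $1$. It lies in $A_{\vec P,\vec r}$ with $r_l=1$ and $r_i=2$ for
$i\ne l$. By Theorem~\ref{thm:class} it is $s$-admissible for all $s>1$, as is the
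constant weight. If $Q\in\D_j$, and $j\le0$ or $1+|t|\le2^j$, then
\[
[\vec w]_{Q,t}\lesssim1+\sum_l[\vec w^{(l)}]_{Q,t}.
\]
Indeed, for $j\le0$ all the $a_i$ are bounded. In the other case the three
intervals together meet at most one of the sets $\{\omega_l\ne1\}$. So for
$s>1$, the terms with these $(j,t)$ satisfy \eqref{eq:B0}, \eqref{eq:Bk}, and
\eqref{eq:carl} with $G=\Omega_0$.

By \eqref{eq:block}, the remaining terms are controlled by
\[
X=\sum_{j\ge1}\sum_{R>2^j}R^{-s}2^{-j}\sum_I\E(d^0,d^1,d^2)^{1/2}.
\]
Normalize $\|c^i\|_{f_{3,\infty}}=1$, so that $\sum_{Q\in\D_j}|Q|(c^i_Q)^3\le1$
for every $j$. If $X\lesssim1$ for all such sequences, then $\vec w$ is
$s$-admissible. To see this, take $c^0_Q=\av g_Q$ with $0\le g\in L^3$; it follows
that the remaining part of $B_\kappa$ maps $f_{3,\infty}\times f_{3,\infty}$ into
$f_{3/2,1}$. If $X\lesssim1$ for all $c^i=|\Omega_i|^{-1/3}e(\Omega_i)$, then
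$\vec w\in A^s_{\vec P}$.

For $Q\in\D_j$ put $\lambda_i(Q)=1+2^j\dist(Q,C_i)$. In each example below,
\[
a_i(Q)\lesssim1+(2^j/\lambda_i(Q))^{\gamma_i}.
\]

(a) Take $C_i=\{10i\}$ and $\gamma_i=1/2$ for all $i$. Lemma~\ref{lm:low}
excludes $s<3/2$. For $4/3\le u\le3/2$ we have $1/u-1/3<11/24$, so H\"older's
inequality gives
\begin{equation}\label{eq:pt}
\|d^i\|_{\ell^u}\lesssim2^{j/2}\|\lambda_i^{-1/24}c^i\|_{\ell^3(3I)}
+R^{1/u-1/3}\|c^i\|_{\ell^3(3I)} .
\end{equation}
Define $x_{i,j}\ge0$ by
$x_{i,j}^3=\sum_{Q\in\D_j}|Q|\lambda_i(Q)^{-1/8}(c^i_Q)^3$. Let $s=3/2$. Use
\eqref{eq:young} with all $u_i=3/2$, then \eqref{eq:pt} and H\"older's inequality
in $I$. We obtain
\[
X\lesssim\sum_{j\ge1}\sum_{R>2^j}R^{-3/2}\prod_{i=0}^2(2^{j/2}x_{i,j}+R^{1/3})
\lesssim\sum_{j\ge1}\prod_{i=0}^2(x_{i,j}+2^{-j/6}).
\]
On the middle half $\frac12Q$ of $Q\in\D_j$, $j\ge1$, we have
$\lambda_i(Q)\asymp2^j|x-10i|\ge1/4$. Hence
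$\sum_{j\ge1}\sum_{Q\in\D_j}\lambda_i(Q)^{-1/8}\chi_{\frac12Q}\lesssim1$. It
follows that $\sum_jx_{i,j}^3\lesssim\|c^i\|^3_{f_{3,\infty}}=1$, and so
$X\lesssim1$.

(b) Keep the sets $C_i$, and take $\gamma_0=0$, $\gamma_1=\gamma_2=1/2$ and
$s=7/6$. Now $\|d^0\|_{\ell^2}\lesssim R^{1/6}\|c^0\|_{\ell^3(3I)}$. By
\eqref{eq:young} with $\vec u=(2,\frac43,\frac43)$ and \eqref{eq:pt},
\[
X\lesssim\sum_{j\ge1}\sum_{R>2^j}R^{-1}\prod_{i=1}^2(2^{j/2}x_{i,j}+R^{5/12})
\lesssim\sum_{j\ge1}\prod_{i=1}^2(x_{i,j}+2^{-j/12}).
\]
Let $c^i=|\Omega_i|^{-1/3}e(\Omega_i)$. At most $2^j|\Omega_i|$ intervals of
$\D_j$ lie in $\Omega_i$. So $x_{i,j}=0$ if $2^j|\Omega_i|<1$, and
$x_{i,j}\lesssim(2^j|\Omega_i|)^{-1/24}$ otherwise. Thus $X\lesssim1$ and
$\vec w\in A^{7/6}_{\vec P}$.

On the other hand, for $i=1,2$ and $1\le j\le J$ let
$Q_{i,j}=10i+[2^{-j},2^{1-j})$. Let $c^i$ take the value $2^{j/3}$ at $Q_{i,j}$
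and vanish elsewhere. Then $\|c^i\|_{f_{3,q}}=J^{1/3}$ for every $q$, and
$a_i(Q_{i,j})\asymp2^{j/2}$. For each $Q\in\D_j$ inside $[0,1)$ there is one $t$
with $Q\dotplus t_i=Q_{i,j}$, $i=1,2$. Let $\kappa_j(t)=2^{-5j/3}$ at these $2^j$
points, and $0$ elsewhere. Then $\|\kappa\|_{(7/6)}\lesssim1$, and
$B_\kappa(\vec c)_Q\gtrsim1$ for all such $Q$. So \eqref{eq:Bk} would give
$J\lesssim J^{2/3}$, which is false for large $J$.

(c) Let $C=\{\sum_{l\ge1}\epsilon_l16^{-l}:\epsilon_l\in\{0,1\}\}$. Take
$C_i=10i+2^iC$ and $\gamma_i=11/24$. The $\delta$-neighbourhood of $C$ meets an
interval of length $\ell\ge\delta$ in measure $\lesssim\delta^{3/4}\ell^{1/4}$.
Since $\frac32\gamma_i<\frac34$, this gives $\omega_i^{-3/2}\in A_1$ and the
stated bound for $a_i$.

Split $d^i$ into pieces. For dyadic $1\le\lambda<2^j$, the piece with label
$\lambda$ lives where $\lambda\le\lambda_i(Q)<2\lambda$. There are
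$\lesssim\lambda(2^j/\lambda)^{1/4}$ such intervals. The rest of $d^i$ gets the
label $\lambda=R$; there $a_i\lesssim1$. By H\"older's inequality, the piece with
label $\lambda$ has $\ell^2$ norm
$\lesssim R^{1/2}\lambda^{-1/3}\|c^i\|_{\ell^3(3I)}$.

Every nonzero point of $2^i(C-C)$ has modulus in
$2^{i-4l}[\frac{14}{15},\frac{16}{15}]$ for some $l\ge1$. So if
$y\in2^i(C-C)$ and $y'\in2^{i'}(C-C)$ with distinct $i,i'\in\{0,1,2\}$, then
$|y-y'|\ge\frac37\max\{|y|,|y'|\}$.

Take one piece of each $d^i$, with label $\Lambda_i$, and suppose that $x$
contributes to the last sum in \eqref{eq:energy}. Then $2^{-j}x$ lies within
$O(2^{-j}\Lambda_i)$ of $2^i(C-C)$ for each $i$. For the label $R$ this holds
simply because $|x|\le3R$. Hence $|x|\lesssim\max\{\Lambda_i,\Lambda_{i'}\}$ for
all $i\ne i'$, and there are $\lesssim(\Lambda_0\Lambda_1\Lambda_2)^{1/2}$ such
$x$. Each factor in that sum is at most the squared $\ell^2$ norm of the piece.
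Summing over the labels, we get
\[
\E(\vec d)^{1/2}\lesssim\sum_{\Lambda_0,\Lambda_1,\Lambda_2}\prod_{i=0}^2
\Lambda_i^{1/4-1/3}R^{1/2}\|c^i\|_{\ell^3(3I)}
\lesssim R^{3/2}\prod_{i=0}^2\|c^i\|_{\ell^3(3I)} .
\]
Thus $X\lesssim1$ for $s>3/2$, and $s(\vec w)\le3/2$.

Let $\theta$ be a piecewise linear bi-Lipschitz map with
$\theta(10i+x)=10i+2^ix$ for $0\le x\le1/15$ and $i=0,1,2$. Then
$\vec w\circ\theta$ is comparable to the weight \eqref{eq:cyc} built on the sets
$10i+C$. Suppose that this weight is $s$-admissible. Let $j=4k+1$, and let
$\Omega_i$ be the union of the $2^k$ intervals
\[
10i+\sum_{l=1}^k\epsilon_l16^{-l}+[0,2^{-j}),\qquad\epsilon_l\in\{0,1\}.
\]
These intervals are maximal in $\Omega_i$, and $a_i\ge2^{11j/24}$ on each of them.

A difference of two left endpoints has unique digits in $\{0,\pm1\}$, and each
zero digit arises in two ways. So the three sets of intervals have energy
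$\E=(2^3+1+1)^k=10^k$. By \eqref{eq:carl} with $G=\Omega_0$,
\[
2^{-js}\,2^{11j/8}\,2^{-j}\,10^{k/2}\lesssim2^{k-j}.
\]
Letting $k\to\infty$ gives $s\ge\frac32+\frac18\log_2\frac54$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
The last assertion follows from \eqref{eq:open}. For the estimate we use the
conjugation method of Coifman, Rochberg and Weiss \cite{CRW}. It suffices to
treat the $k$-th term, with $b=b_k$ real and $\|b\|_{BMO}\le1$. We may also assume
that $b$ is bounded. The general case then follows by truncating $b$ and using
Tomita's theorem and Fatou's lemma.

By Theorem~\ref{thm:carl}, $\vec w\in A^{s_0}_{\vec P}$ for some $s_0<s$. For
real $\tau$, define $\vec w^\tau$ by replacing $W_k$ with $e^{\tau b}W_k$ and
$W_0$ with $e^{-\tau b}W_0$. For small $|\tau|$, the H\"older, reverse H\"older
and John--Nirenberg inequalities give
\[
[\vec w^\tau]_{Q,t}\lesssim e^{\tau(\av b_Q-\av b_{Q\dotplus t_k})}[\vec w]_{Q,t}
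\lesssim(1+|t|)^{C_n|\tau|}[\vec w]_{Q,t}.
\]
So there is $\tau_0>0$, independent of $b$, such that
$\vec w^\tau\in A^{(s+s_0)/2}_{\vec P}$ uniformly for $|\tau|\le\tau_0$. Put
\[
\Psi(z)=e^{zb}T_m(f_1,\dots,e^{-zb}f_k,\dots,f_N).
\]
Theorem~\ref{thm:carl}(ii), applied with $\tau=\operatorname{Re}z$, gives
\[
\|\Psi(z)\|_{L^p(v_{\vec w})}\lesssim\|m\|_{(s)}\prod_i\|f_i\|_{L^{p_i}(w_i)},
\qquad|z|\le\tau_0 .
\]
The $l$-th Taylor coefficient of $\Psi$ has $L^2$ norm
$O((2\|b\|_\infty)^l/l!)$, so $\Psi(z)(x)$ is entire in $z$ for almost every $x$.
The function $\Psi'(0)$ is the term to be estimated. By Cauchy's estimate and
the subharmonicity of $|\Psi|^p$,
\[
|\Psi'(0)(x)|^p\lesssim\int_{|z|<\tau_0}|\Psi(z)(x)|^p\,dA(z),
\]
where $dA$ is area measure. Integration against $v_{\vec w}$ finishes the proof.
\end{proof}

\end{document}
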